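# The Economics of Long-Run AI Competition: Patience, Disclosure, and the Openness Trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Disclosure makes foundation models cheaper to adapt, but it also changes how developers compete. We study this trade-off in the infinite-horizon learning-curve duopoly of Cabral and Riordan, with continuous fees and disclosure rules that depend on cumulative usage. Every rule induces a unique Markov perfect equilibrium. We obtain three findings, organized around the discount factor $\delta=\sqrt3/2$. First, below this threshold a small rule has a proportionally small effect on welfare. Above it, arbitrarily small rules lower welfare by a fixed amount. This dichotomy holds for every learning curve of finite length, every initial state, and every smooth, symmetric, log-concave taste distribution with full support. In a mature market, a simple rule applying only to large developers is enough to cause the loss. Second, the same threshold determines whether a long power-law data flywheel favors the leader among experienced developers. Below it, a longer lead raises the chance of winning. Above it, there are states in which a developer leading by nine deployments wins with probability bounded below one half. Third, if deployers expect a share $b$ of future deployer surplus, the threshold becomes $\delta^2(1-b)=3/4$. By contrast, under logit demand no number of competitors protects a sufficiently patient market.

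## 1. Introduction

Foundation model developers sell access to deployers, who adapt the models for particular applications. Each deployment produces know-how that makes the chosen model cheaper to adapt next time. This *data flywheel* raises the concern that an early lead will perpetuate itself. Requiring developers to share their know-how is a natural remedy.

Xu, Wang, Chen, and Xie (2025) show that the remedy can backfire. In their two-period model, a full-openness mandate can lead the incumbent to abandon a low fee, and welfare can fall. They call this an *openness trap*. Their incumbent chooses between two fees, and their entrant's fee is fixed. They leave longer horizons, continuous fees, additional entrants, and forward-looking deployers for future work. We take up these features in the standard model of dynamic price competition and ask three questions.

**First**, *how much harm can a small disclosure requirement do when developers compete indefinitely?* A regulator might expect a modest rule to carry a modest risk.

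**Second**, *does a data flywheel with diminishing returns favor the leader?* Cabral and Riordan (1994) prove that, for a given learning curve, it does when the discount factor is sufficiently low or sufficiently high. Their results do not cover long curves at a fixed discount factor.

**Third**, *can more competitors or more farsighted deployers protect the market?*

We obtain three findings. **First**, the answer to the welfare question changes at $\delta=\sqrt3/2\approx0.866$. Below this value, a rule that discloses know-how worth at most $\varepsilon$ changes welfare by $O(\varepsilon)$, however complicated the rule is. Above it, the worst-case loss does not vanish as $\varepsilon\to0$. The threshold does not depend on the learning curve, the taste distribution, or the initial lead. Above the threshold, backward induction amplifies a pricing pattern that repeats whenever the lead changes by twelve deployments.

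**Second**, the flywheel can trigger this pattern without any regulation. For $\delta>\sqrt3/2$, increasing dominance fails on every sufficiently long power-law learning curve. For $\delta<\sqrt3/2$, it holds among experienced developers, uniformly in the length of the curve.

**Third**, deployers who expect at least one quarter of future deployer surplus remove the discontinuity in a mature market at every discount factor. Additional developers cannot do so.

Section 2 reviews related work, and Section 3 sets up the model. Sections 4, 5, and 6 answer the three questions. Section 7 concludes. The Appendix contains the proofs.

## 2. Literature Review

Research on AI markets identifies several ways in which pro-competitive policy can misfire. In addition to Xu et al. (2025), Qian, Mehra, and Liu (2026) study regulation of an AI supply chain, and Tong and Manea (2026) study data pooling over two periods. Hagiu and Wright (2023) show in an infinite-horizon model that data sharing can weaken a laggard's incentive to compete and so harm consumers. We ask when a welfare loss survives as the intervention becomes negligible.

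Our framework, its equilibrium conditions, and the backward argument for uniqueness come from Cabral and Riordan (1994). They also give examples with two-step learning in which increasing dominance fails. Besanko, Doraszelski, Kryukov, and Satterthwaite (2010) show that organizational forgetting can overturn dominance properties and create multiple equilibria. Besanko, Doraszelski, and Kryukov (2019) find numerically that deadweight losses tend to be small in a related model. Sweeting, Jia, Hui, and Yao (2022) find numerically that modest buyer foresight eliminates many equilibria, and we borrow their specification of foresight. Our results need neither forgetting nor exit. To our knowledge, the threshold $\sqrt3/2$ and the associated dichotomies are new.

Self-reinforcing rivalry appears in Budd, Harris, and Vickers (1993), and price wars over leadership in Cabral (2014). Conlon (1996) shows that backward induction can magnify small departures from rationality in smooth repeated games. Here behavior is exactly optimal, and the perturbation depends only on sales counts. Doraszelski and Escobar (2010) establish generic robustness of Markov equilibria on a fixed finite state space. We determine when robustness is uniform in the number of states.

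Three mathematical ideas have precedents elsewhere. Bressan and Shen (2004) show that the equations for feedback equilibria of differential games can be ill posed. Our passage from linear to nonlinear instability is a bootstrap in the style of Guo and Strauss (1995). We also use, and reprove, the classical fact that positivity of a holomorphic kernel extends from an open set (see FitzGerald and Horn 1977).

## 3. Model Setup

### 3.1 Players and Timing

Two developers have a common discount factor $\delta\in(0,1)$ and zero serving costs. The state $(i,j)$ records their cumulative deployments. In each period they simultaneously set fees $w_1,w_2\in\mathbb R$. A new deployer then adopts one of the two models, and the winner's count rises by one.

The deployer privately observes a relative taste $\xi$ for model 2, drawn independently across periods from a distribution $F$. Its density $f$ is smooth, positive, symmetric, and log-concave. Logit and probit demand are examples.

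### 3.2 Learning and Disclosure

A developer with $i$ deployments has know-how that lowers adaptation costs by $a(i)$. The *learning curve* $a$ is positive, nondecreasing, and constant for $i\ge M$, where $M\ge1$ is arbitrary. The *mature* states are $Q=\{i,j\ge M\}$.

A *disclosure rule* requires the developers to release know-how worth $d_1(i,j)\in[0,a(i)]$ and $d_2(i,j)\in[0,a(j)]$. It depends only on $(\min\{i,m\},\min\{j,m\})$ for some finite $m\ge M$. Its *size* is the largest value of $d_1$ or $d_2$.

Released know-how lowers the cost of adapting the rival's model. Up to a constant, the deployer receives $a(i)+d_2-w_1-\xi/2$ from model 1 and $a(j)+d_1-w_2+\xi/2$ from model 2. Developer 1 therefore wins with probability $F(z)$, where the *cutoff* is
$$z=\Delta+w_2-w_1,\qquad \Delta=a(i)-a(j)+d_2-d_1 .$$

### 3.3 Equilibrium and Welfare

An *equilibrium* is a subgame-perfect equilibrium in pure strategies that depend only on the counts truncated at $m$. Fees are transfers. Up to a constant, expected surplus in a period is
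$$F(z)\,[a(i)+d_2]+F(-z)\,[a(j)+d_1]-\ell(z),\qquad \ell(z)=\int_0^z\xi f(\xi)\,d\xi .$$
The mismatch loss $\ell$ is even and strictly increasing in $|z|$. *Welfare* is expected discounted surplus from the initial state.

### 3.4 Interpretation and Scope

Without disclosure, this is the Cabral–Riordan model. It shares the flywheel and the spillover with the model of Xu et al. (2025), but does not nest that model: demand here is for one deployment per period, and a regulator sets disclosure. At a fixed allocation, disclosure can only raise surplus. Every loss below is therefore caused by the response of fees.

## 4. Equilibrium Analysis of Disclosure

### 4.1 Competition for the Deployer

Define the shifts $S_1y(i,j)=y(i+1,j)$ and $S_2y(i,j)=y(i,j+1)$, and put
$$A=I-\delta S_1,\qquad B=I-\delta S_2,\qquad \Pi(z)=F(z)^2/f(z).$$

**Lemma 1.** *Every rule induces a unique equilibrium. For fixed $m$ it depends continuously on $\Delta$. The developers' values and the cutoff satisfy*
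$$v_1=\Pi(z)+\delta S_2v_1,\qquad v_2=\Pi(-z)+\delta S_1v_2,\tag{1}$$
$$z+\Pi(z)-\Pi(-z)=\Delta+\delta(S_1-S_2)(v_1+v_2).\tag{2}$$
*A function $z$ of the truncated counts is the equilibrium cutoff if and only if*
$$\mathcal E(z):=ABz+A^2\Pi(z)-B^2\Pi(-z)=AB\Delta.\tag{3}$$

By uniqueness, enlarging $m$ does not change the equilibrium. Thus no comparison below relies on switching between equilibria.

Symmetry of $f$ gives $\Pi'(0)=1$, whatever the distribution. More precisely,
$$P(z):=\Pi(z)-\Pi(0)-z=\kappa z^2+O(|z|^3),\qquad \kappa=f(0)-\frac{f''(0)}{8f(0)^2}>0.$$
With $D=A^2+AB+B^2$, equation (3) becomes
$$Dz=AB\Delta-A^2P(z)+B^2P(-z).\tag{4}$$
Let $\omega=e^{2\pi\mathrm i/3}$, $\sigma=e^{\pi\mathrm i/6}$, and $\Lambda=2\delta/\sqrt3$. Direct multiplication gives
$$D=(A-\omega B)(A-\bar\omega B),\qquad A-\omega B=(1-\omega)\Big[I-\tfrac\Lambda2(\sigma S_1+\bar\sigma S_2)\Big].\tag{5}$$
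If $\Lambda<1$, then $D$ is invertible on bounded functions. If $\Lambda>1$, it annihilates the pattern
$$\Lambda^{-(i+j)}\sin\frac{\pi(i-j)}6,$$
which is negligible in the distant future but substantial today.

Equations (1) and (2) explain why the pattern sustains itself. By (1), a developer's value is determined by its margins along a run of losses. If a narrow laggard is disfavored, both developers have low values at a tie. By (2), sales tilt toward the developer whose victory raises joint profit. This pushes the market away from the tie and confirms the laggard's disadvantage.

### 4.2 Openness Requirements and the Openness Trap

We say that the market has a *discontinuous openness trap* if there is $c>0$ such that, for every $\varepsilon>0$, some rule of size at most $\varepsilon$ lowers welfare by at least $c$ relative to no disclosure. The next proposition is our main result.

**Proposition 1.** *Fix any taste distribution $F$, learning curve $a$, and initial state.*

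*(a)* **Impatient developers.** *If $\delta<\sqrt3/2$, there are $C,\varepsilon_0>0$ such that every rule of size $\varepsilon\le\varepsilon_0$ changes all fees, all cutoffs, and welfare by at most $C\varepsilon$. The constants do not depend on the rule or on $m$.*

*(b)* **Patient developers.** *If $\delta>\sqrt3/2$, the market has a discontinuous openness trap. The harmful rules can be chosen to expire at a finite date.*

Part (b) requires more than instability. The unregulated market is generally inefficient while learning continues, so a disturbance could improve it. The proof shows that some combination of self-sustaining patterns must lower welfare, and that a negligible rule makes this combination the unique equilibrium up to a negligible error.

### 4.3 Rules for Large Developers

The rules in Proposition 1(b) are tailored to the market. A much simpler rule can have the same effect. Under the *threshold rule* $(\varepsilon,m)$, a developer releases know-how worth $\varepsilon$ once it has $m$ deployments:
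$$d_1=\varepsilon\mathbf 1\{i\ge m\},\qquad d_2=\varepsilon\mathbf 1\{j\ge m\}.$$

**Proposition 2.** *Let $\delta>\sqrt3/2$. There are $\Gamma,\zeta_0,C,c>0$, depending only on $\delta$ and $F$, with the following properties.*

*(a)* **Amplification.** *Let $\varepsilon\to0$ and $m\to\infty$ with $\zeta:=\varepsilon^2\Lambda^{2(m-M)}/\sqrt{2(m-M)}\le\zeta_0$. For fixed $i,j\ge0$,*
$$\Big|z(M+i,M+j)-\Gamma\zeta\,\Lambda^{-(i+j)}\sin\frac{\pi(i-j)}6\Big|\le C\zeta^2+o(1).$$

*(b)* **Welfare.** *For every sufficiently small $\varepsilon$, there is a threshold $m\sim\log(1/\varepsilon)/\log\Lambda$ at which the rule lowers welfare from $(M,M)$ by at least $c$. If $a(M)-a(0)$ is sufficiently small given $M$, the same rules lower welfare from $(0,0)$ by an amount bounded away from zero.*

In the range of part (a), relaxing the rule increases the distortion. Raising $m$ by one multiplies the leading term by about $4\delta^2/3$, which is $1.20$ at $\delta=0.95$.

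## 5. The Data Flywheel and Market Dominance

We now remove disclosure. Let $a_\infty$ be positive, bounded, strictly increasing, and concave, with the ratio of consecutive increments tending to one. Power laws $a_\infty(i)=\bar a-k(i+1)^{-\alpha}$, with $\bar a>k>0$ and $\alpha>0$, are the leading example. Learning stops at $M$, so $a(i)=a_\infty(\min\{i,M\})$.

**Proposition 3.**

*(a)* **Dominance.** *If $\delta<\sqrt3/2$, there is $n_0$, independent of $M$, such that $z(i+1,j)>z(i,j)$ whenever $n_0\le i<M$ and $j\ge n_0$. In particular, the leader wins with probability above one half whenever $n_0\le j<i\le M$.*

*(b)* **Reversal.** *If $\delta>\sqrt3/2$, there is $c>0$, depending only on $\delta$ and $F$, such that for every sufficiently large $M$ some $j=M-o(M)$ with $j+9\le M$ satisfies*
$$F\big(z(j+9,j)\big)\le\tfrac12-c.$$

In part (b), the leader's model is strictly cheaper to adapt, and the flywheel may have any strength. The small kink at the end of the learning curve plays the role of the threshold rule. Requiring disclosure of a fixed share $\eta<1$ of all know-how multiplies $\Delta$ by $1-\eta$, so it changes neither conclusion and leaves $c$ unchanged.

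Cabral and Riordan obtain increasing dominance by fixing the curve and letting $\delta\to1$. Part (b) shows that the patience they require must tend to one as a power-law curve lengthens.

## 6. The Impact of Forward-Looking Deployers and Additional Developers

We consider two extensions of a mature market, in which $a$ is constant. Rules expire at an arbitrary finite date, after which the static equilibrium is played. Earlier play is determined by backward induction in pure strategies.

In the first extension, each deployer also values a share $b\in[0,1]$ of the discounted surplus of later deployers. In the second, $b=0$ and $N\ge2$ developers face standard logit demand. Each model benefits from the sum of its rivals' disclosures. We call the market *robust* if rules of size $\varepsilon$ change welfare by $O(\varepsilon)$, uniformly in the rule.

**Proposition 4.**

*(a)* **Forward-looking deployers.** *The market is robust if $\delta^2(1-b)<3/4$. It has a discontinuous openness trap if $\delta^2(1-b)>3/4$.*

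*(b)* **Additional developers.** *For each $N$ there is $\delta_N\in(0,1)$ such that the market is robust if $\delta<\delta_N$ and has a discontinuous openness trap if $\delta>\delta_N$.*

*The equilibrium is unique under all the rules used in these comparisons.*

A farsighted deployer recognizes that higher future industry profit comes partly at its own expense. It therefore resists the tilt in (2). Any $b\ge1/4$ gives robustness at every discount factor, and $b\ge0.17$ suffices at $\delta=0.95$.

## 7. Discussion and Conclusion

### 7.1 Summary of Key Findings

One discount factor separates two kinds of dynamic price competition. Below $\sqrt3/2$, small rules have small effects, and experience favors the leader late in the learning process. Above it, negligible rules can cause a fixed welfare loss, and long power-law learning curves produce reversals of dominance.

### 7.2 Implications for Strategy and Policy

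When developers are patient, the direct burden of a usage-based rule does not bound its welfare effect. Nor does setting a distant threshold make a rule safe. Within the model, deployers with a continuing stake in the market offer protection that additional suppliers do not.

### 7.3 Scope and Future Research

We do not settle the boundary case $\delta=\sqrt3/2$, and we do not calibrate the loss $c$. Proposition 2 identifies harmful thresholds but does not describe all larger ones. Proposition 3 concerns experienced developers and curves that eventually stop. It does not estimate the probability of reaching a reversal from $(0,0)$. Outside options, variable usage, and developers' own choices of openness remain to be studied.

## Appendix: Proofs of Statements

We write $D(x,y)$ for the polynomial obtained from $D$ by replacing $(S_1,S_2)$ with $(x,y)$. Log-concavity makes $F/f$ nondecreasing, so $\Pi'>0$.

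### Proof of Lemma 1

Given continuation values, developer 1 maximizes $F(z)[w_1+\delta(S_1-S_2)v_1]+\delta S_2v_1$. The derivative in $w_1$ has the sign of $F(z)/f(z)-w_1-\delta(S_1-S_2)v_1$, which decreases strictly from positive to negative values. Mutual best replies are therefore characterized by
$$w_1=\frac{F(z)}{f(z)}-\delta(S_1-S_2)v_1,\qquad w_2=\frac{F(-z)}{f(z)}+\delta(S_1-S_2)v_2.\tag{6}$$
Substitution gives (1) and (2), since $\Pi(z)-\Pi(-z)=(2F(z)-1)/f(z)$. Conversely, a solution of (1)–(2) defines an equilibrium through (6), by the one-shot deviation principle.

Because $\delta(S_1-S_2)=B-A$, the system is equivalent to $Bv_1=\Pi(z)$, $Av_2=\Pi(-z)$, and $z+Av_1-Bv_2=\Delta$. The operators $A$ and $B$ commute and are invertible on functions of the truncated counts. Eliminating the values gives (3).

Now solve backward from $(m,m)$. At that state, and at states with $i,j<m$, the right side of (2) is already known. At $(m,j)$ with $j<m$, the shift $S_1$ acts as the identity. There (1)–(2) equate
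$$z+(1-\delta)\Pi(z)-\Pi(-z)/(1-\delta)$$
to a known quantity. States $(i,m)$ are symmetric. In each case the left side has derivative at least one, which gives existence, uniqueness, and continuity. ∎

### The linearized equilibrium equation

Let $z^0$ be the cutoff without disclosure. It vanishes on $Q$. The derivative of $\mathcal E$ at $z^0$ is
$$Ly=ABy+A^2\big(\Pi'(z^0)y\big)+B^2\big(\Pi'(-z^0)y\big),$$
and $L=D$ on $Q$. Let $\mathcal B_\rho$ be the space of complex functions with finite norm $\sup\rho^{-(i+j)}|y(i,j)|$. Each shift has norm at most $\rho$ on this space.

**Lemma A.1.** *There is $R>1/\delta$ such that the following hold for $0<\rho\le R$.*

*(i) Given $y_0,h\in\mathcal B_\rho$, exactly one $y\in\mathcal B_\rho$ satisfies $y=y_0$ on $Q$ and $Ly=h$ off $Q$. It is a bounded linear function of $(y_0,h)$.*

*(ii) If $\Lambda\rho<1$, then $L$ has a bounded inverse on $\mathcal B_\rho$.*

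*Proof.* Fix $j<M$. Along the row $\{(i,j):i\ge M\}$, the cutoff $z^0$ is constant. On this row, $Ly$ equals $p_j(S_1)y$ plus a bounded linear expression in rows $j+1$ and $j+2$, where
$$p_j(x)=\alpha_j(1-\delta x)^2+(1-\delta x)+\gamma_j,\qquad\alpha_j,\gamma_j>0.$$
The roots of $\alpha_jt^2+t+\gamma_j$ have negative real parts, whereas $\operatorname{Re}(1-\delta x)\ge0$ for $|x|\le1/\delta$. Hence there is $R>1/\delta$ such that no $p_j$ vanishes on $|x|\le R$. The power series of $1/p_j$ then inverts $p_j(S_1)$.

Solve rows $M-1,\dots,0$ in turn, and treat the columns symmetrically. Solve the remaining $M^2$ states backward, noting that the coefficient of $y(i,j)$ in $Ly(i,j)$ exceeds one. This proves (i). If $\Lambda\rho<1$, Neumann series in (5) invert $D$ on $Q$, and (i) gives (ii). ∎

### Proof of Proposition 1

**Part (a).** Scale the rule by $\theta\in[0,1]$, and write its cutoff as $z^0+y_\theta$. Equation (3) and Lemma A.1(ii) with $\rho=1$ give
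$$\|y_\theta\|_\infty\le C_1\big(\varepsilon+\|y_\theta\|_\infty^2\big)\quad\text{whenever }\|y_\theta\|_\infty\le1,$$
with $C_1$ independent of the rule. For small $\varepsilon$, this excludes $\|y_\theta\|_\infty=2C_1\varepsilon$. Since $y_\theta$ is continuous in $\theta$ and vanishes at $\theta=0$, we get $\|y_1\|_\infty\le2C_1\varepsilon$. Equations (1) and (6) bound the change in fees. Welfare solves a discounted Bellman equation whose rewards and transition probabilities change by $O(\varepsilon)$, so it also changes by $O(\varepsilon)$.

**Part (b).** Here $\Lambda>1$. Fix $r$ with $\Lambda^{-1}<r<\Lambda^{-1/2}$. Let $\mathcal W(z)$ be welfare from the initial state when cutoffs $z$ are used and nothing is disclosed.

*Step 1: Implementation.* It suffices to find a real $z$ with
$$z-z^0\in\mathcal B_r,\qquad\mathcal E(z)=\mathcal E(z^0),\qquad\mathcal W(z)<\mathcal W(z^0).\tag{7}$$
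Given such a $z$, let $z^T$ equal $z$ where $i+j<T$ and $z^0$ elsewhere. Put
$$e^T=(AB)^{-1}\big[\mathcal E(z^T)-\mathcal E(z^0)\big].$$
This function vanishes where $i+j\ge T$. Since $\mathcal E(z^0)=\mathcal E(z)$, we also have $\|e^T\|_\infty=O(r^T)$.

Take $d_2=\max\{e^T,0\}$ and $d_1=\max\{-e^T,0\}$. This rule is feasible for large $T$ because $a(0)>0$. By Lemma 1, its equilibrium cutoff is $z^T$. Its size tends to zero, and its welfare tends to $\mathcal W(z)$.

*Step 2: Exact solutions.* The quadratic part of $\mathcal E$ at $z^0$ is given by the bilinear map
$$\mathcal N(y,y')=\tfrac12A^2\big(\Pi''(z^0)yy'\big)-\tfrac12B^2\big(\Pi''(-z^0)yy'\big).$$
Let $y\in\mathcal B_r$ be real with $Ly=0$. Then $z^0+\zeta y+\zeta^2w$ solves $\mathcal E(z)=\mathcal E(z^0)$ if
$$w=-\zeta^{-2}L^{-1}\operatorname{Rem}(\zeta y+\zeta^2w),$$
where $\operatorname{Rem}$ is the remainder after the linear term of $\mathcal E$. The inverse exists on $\mathcal B_{r^2}$ because $\Lambda r^2<1$. Products of two elements of $\mathcal B_r$ lie in $\mathcal B_{r^2}$. By Taylor's theorem, for small $|\zeta|$ the right side is a contraction on a fixed large ball of real functions in $\mathcal B_{r^2}$, with Lipschitz constant $O(|\zeta|)$. We obtain exact solutions
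$$z_\zeta=z^0+\zeta y-\zeta^2L^{-1}\mathcal N(y,y)+O(|\zeta|^3).$$

*Step 3: Expansion of welfare.* For a state $s$ that lies $t$ periods after the initial state, let $\mu_z(s)$ be $\delta^t$ times the probability of visiting $s$. Put $\mu=\mu_{z^0}$. Let $W^0$ be the unregulated welfare function and $z^\sharp=a(i)-a(j)+\delta(S_1-S_2)W^0$. Telescoping the Bellman equation for $W^0$ gives
$$\mathcal W(z)-\mathcal W(z^0)=\sum_s\mu_z(s)\int_{z^0(s)}^{z(s)}\big(z^\sharp(s)-\xi\big)f(\xi)\,d\xi.$$
On $Q$ we have $z^\sharp=z^0=0$. The $k$th derivative of the probability of a path of length $t$ is at most $C(t+1)^k$ times that probability, for $k\le3$. We may therefore expand term by term:
$$\mathcal W(z^0+y)-\mathcal W(z^0)=G(y)+H(y,y)-\frac{f(0)}2\sum_Q\mu\,y^2+O(\|y\|_\infty^3).$$
Here the linear form $G$ and the symmetric bilinear form $H$ collect the terms with $s\notin Q$.

Let $\pi_t$ be the unregulated probability of being outside $Q$ after $t$ periods. The period-$t$ term of $G$ is at most $C\delta^t\pi_t\max|y|$. That of $H(y,y')$ is at most $C(t+1)\delta^t\pi_t\max|y|\max|y'|$. The maxima are over states reachable by period $t$.

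Each developer always wins with probability bounded away from zero, so $\pi_t\le C\vartheta^t$ for some $\vartheta<1$. Reduce $R>1/\delta$ so that $\delta\vartheta R<1$. Then $G$ is bounded on $\mathcal B_R$, and $H$ is bounded on $\mathcal B_{\sqrt R}\times\mathcal B_{\sqrt R}$.

Along the solutions of Step 2,
$$\mathcal W(z_\zeta)-\mathcal W(z^0)=\zeta G(y)+\zeta^2\Psi(y,y)+O(|\zeta|^3),$$
$$\Psi(y,y')=-G\big(L^{-1}\mathcal N(y,y')\big)+H(y,y')-\frac{f(0)}2\sum_Q\mu\,yy'.$$
Suppose that (7) has no solution. Since $\zeta$ can have either sign, taking real and imaginary parts gives
$$G(y)=0\quad\text{and}\quad\Psi(y,\bar y)\ge0\qquad\text{for all }y\in\mathcal B_r\text{ with }Ly=0.\tag{8}$$
We derive a contradiction.

*Step 4: A consequence of the vanishing first-order term.* For $|X|,|Y|<R$, use Lemma A.1(i) to define $e_{X,Y}$ as the function equal to $X^iY^j$ on $Q$ with $Le_{X,Y}=0$ off $Q$. It depends holomorphically on $(X,Y)$ in $\mathcal B_R$. Hence $\mathcal G(X,Y)=G(e_{X,Y})$ is holomorphic on this bidisc.

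By (5), the zero set of $D(X,Y)$ consists of two distinct complex lines. One passes through $(\bar\sigma/\Lambda,\sigma/\Lambda)$ and the other through the conjugate point. On the lines near these points, $e_{X,Y}\in\mathcal B_r$ and $Le_{X,Y}=0$, so $\mathcal G=0$ by (8). Each line meets the bidisc in a convex set. By the identity theorem, $\mathcal G$ vanishes on both intersections. Therefore $\mathcal G/D$ extends holomorphically to the bidisc. In particular, it is bounded for $|X|,|Y|\le1/\delta$.

*Step 5: Continuation of the second-order term.* On the convex domain $\Omega=\{u\in\mathbb C:|1\pm u|<\Lambda/\sqrt\delta\}$, which contains $0$, define
$$y_u=e_{\bar\sigma(1+u)/\Lambda,\ \sigma(1-u)/\Lambda}.$$
Then $Ly_u=0$, and $u\mapsto y_u$ is bounded and holomorphic in $\mathcal B_{\sqrt R}$. For $u$ near $0$, $y_u\in\mathcal B_r$.

For $u,u'\in\Omega$, put
$$X=(1+u)(1+\bar u')/\Lambda^2,\qquad Y=(1-u)(1-\bar u')/\Lambda^2.$$
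Then $|X|,|Y|<1/\delta$, and $y_u\bar y_{u'}=X^iY^j$ on $Q$. Let $o_{u,u'}$ vanish on $Q$ and solve $Lo_{u,u'}=\mathcal N(y_u,\bar y_{u'})$ off $Q$. By Lemma A.1(i), it is bounded in $\mathcal B_R$ uniformly over $\Omega\times\Omega$. Define
$$K(u,u')=-\kappa\big[(1-\delta X)^2-(1-\delta Y)^2\big]\frac{\mathcal G}{D}(X,Y)-G(o_{u,u'})+H(y_u,\bar y_{u'})-\frac{f(0)}2\sum_Q\mu(i,j)X^iY^j.$$
This function is holomorphic in $(u,\bar u')$ throughout $\Omega\times\Omega$. For $u,u'$ near $0$,
$$L^{-1}\mathcal N(y_u,\bar y_{u'})=\kappa\,\frac{(1-\delta X)^2-(1-\delta Y)^2}{D(X,Y)}\,e_{X,Y}+o_{u,u'},$$
so $K(u,u')=\Psi(y_u,\bar y_{u'})$ there. By (8),
$$\sum_{k,l}c_k\bar c_lK(u_k,u_l)\ge0\tag{9}$$
for all finite collections of points $u_k$ near $0$ and complex numbers $c_k$.

The first three terms of $K$ are bounded on $\Omega\times\Omega$. Take $u=u'=\mathrm i\theta$ and let $1+\theta^2\uparrow\Lambda^2/\delta$. Then $X=Y\uparrow1/\delta$. If the initial state is $(i_0,j_0)$, the last sum equals
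$$X^{i_0+j_0}\sum_{t\ge0}(\delta X)^t(1-\pi_t),$$
which tends to infinity. Hence $K(u_*,u_*)$ has negative real part for some $u_*\in\Omega$.

*Step 6: Positivity extends.* Choose a convex open set $\Omega'$ containing $0$ and $u_*$, with compact closure in $\Omega$. Consider the Hilbert space of square-integrable holomorphic functions on $\Omega'$, and let $k_u$ represent evaluation at $u$. The form
$$I(h)=\iint_{\Omega'\times\Omega'}K(u,u')\,\overline{h(u)}\,h(u'),$$
integrated with respect to area, is continuous. At $h=\sum_k\bar c_kk_{u_k}$ it equals the left side of (9). Such functions, with all $u_k$ near $0$, are dense, because a holomorphic function orthogonal to all of them vanishes near $0$. Thus $I\ge0$ everywhere, and $K(u_*,u_*)=I(k_{u_*})\ge0$. This contradicts Step 5. ∎

### An amplification lemma

Write $z[p,q]=z(m-p,m-q)$ for $p,q\ge0$. In these coordinates, $S_1$ replaces $p$ by $\max\{p-1,0\}$, and $S_2$ acts likewise on $q$. Define
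$$T(x)=\frac{(1-\delta)(1-\delta x)}{D(x,1)}.$$
The zeros of $D(x,1)$ are $(1-\omega(1-\delta))/\delta$ and its conjugate. They lie outside the closed unit disc, so $1/D(x,1)$ and $T$ have absolutely summable coefficients. For a sequence $g$, write $\hat g(x)=\sum_pg(p)x^p$.

**Lemma A.2.** *Let $\Lambda>1$, $\beta=\Lambda^{1/4}$, $x_*=\bar\sigma/\Lambda$, and $E_l=\varepsilon^2\Lambda^l/\sqrt{l+1}$. For each $C_0$ there are $\zeta_0,C>0$, depending only on $\delta,F,C_0$, with the following property.*

*Consider a sequence of games with $\varepsilon\to0$, and targets $[p_0,q_0]$ with $q_0-p_0$ fixed, $n=p_0+q_0$, and $E_n\le\zeta_0$. Suppose that*
$$\Delta[p,q]=\varepsilon\big(g(q)-g(p)\big)\qquad(p\le p_0,\ q\le q_0),$$
*where $g(0)=0$, $|g(p)|\le C_0\beta^p$, and $g\to g_\infty$ pointwise. Then*
$$\Big|z[p_0,q_0]-\Gamma E_n\sin\frac{\pi(q_0-p_0)}6\Big|\le CE_n^2+o(1),\qquad\Gamma=\kappa\sqrt{\frac8{3\pi}}\;\big|T(x_*)\hat g_\infty(x_*)\big|^2.$$

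*Proof.* Throughout, $l=p+q$.

*Step 1: The leading term.* Define $h$ by $\hat h=T\hat g$. Then $h(0)=0$ and $|h(p)|\le C_1\beta^p$. With $A=1-\delta x$ and $B=1-\delta y$, let $\psi[p,q]$ be the coefficient of $x^py^q$ in
$$2\kappa\,\frac{A^2-B^2}{D}\,\hat h(x)\hat h(y)=2\kappa\Big(-1+\frac A{A-\omega B}+\frac A{A-\bar\omega B}\Big)\hat h(x)\hat h(y).$$
Write $A\hat h(x)\hat h(y)/(1-\omega)=\sum\phi_{rs}x^ry^s$ and $\mathrm b(p,q)=2^{-l}\binom lp$. By (5),
$$\psi[p,q]=-2\kappa h(p)h(q)+4\kappa\Lambda^l\operatorname{Re}\Big[\sigma^{p-q}\sum_{r\le p,\,s\le q}\phi_{rs}\,x_*^r\,\bar x_*^s\,\mathrm b(p-r,q-s)\Big].$$
We have $|\phi_{rs}|\le C\beta^{r+s}$ and $\mathrm b(p,q)\le C/\sqrt{l+1}$. We also use
$$\frac{l+1}{k+1}\le l-k+1\qquad(0\le k\le l).\tag{10}$$
After enlarging $C_1$, these bounds give $\varepsilon^2|\psi[p,q]|\le C_1E_l$.

They also justify dominated convergence as $l\to\infty$ with $q-p$ fixed. In that limit, $\sqrt l\,\mathrm b(p-r,q-s)\to\sqrt{2/\pi}$. Moreover, $(1-\delta x_*)/(1-\omega)=\mathrm i/(2\sqrt3)$ and $\hat h(x_*)\hat h(\bar x_*)=|\hat h(x_*)|^2$. Therefore
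$$\varepsilon^2\psi[p_0,q_0]=\Gamma E_n\sin\frac{\pi(q_0-p_0)}6+o(1).\tag{11}$$
Along subsequences with bounded $n$, both terms tend to zero, so (11) holds there too.

*Step 2: The bootstrap.* Take $\zeta_0\le1$. From $E_n\le1$ we get $n=O(\log(1/\varepsilon))$ and $\varepsilon\beta^n\le\varepsilon^{1/2}(n+1)^{1/8}$. Hence $\chi:=\varepsilon\beta^n(n+1)^3\to0$. By (10), $E_l\le CE_n$ for $l\le n$.

For any function $u$, put
$$u^\circ[p,q]=u[p,q]-u[p,0]-u[0,q]+u[0,0].$$
This operation commutes with both shifts. Its output vanishes on the axes, and on such functions the shifts multiply generating functions by $x$ and $y$. Also $\Delta^\circ=0$ and $z[0,0]=0$.

Replace $\Delta$ by $\theta\Delta$, with $\theta\in[0,1]$. Suppose that throughout the rectangle $p\le p_0$, $q\le q_0$,
$$|z[p,0]|\le2C_1\varepsilon\beta^p,\qquad|z[0,q]|\le2C_1\varepsilon\beta^q,\qquad|z^\circ[p,q]|\le2C_1E_l.\tag{12}$$
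Then $|z|\le1$ if $\zeta_0$ and $\varepsilon$ are small. On the axis $q=0$, the shift $S_2$ is the identity. Inverting $D(x,1)$ in (4), and arguing symmetrically on the other axis, gives
$$z[p,0]=-\theta\varepsilon h(p)+O(\varepsilon^2\beta^{2p}),\qquad z[0,q]=\theta\varepsilon h(q)+O(\varepsilon^2\beta^{2q}).\tag{13}$$
Since $\varepsilon^2\beta^{2l}\le CE_l$, it follows that
$$P(\pm z)=\kappa\theta^2\varepsilon^2\big(h(q)-h(p)\big)^2+O(\varepsilon\beta^lE_l+E_l^2).$$
Consequently,
$$P(\pm z)^\circ=-2\kappa\theta^2\varepsilon^2h(p)h(q)+O(\varepsilon\beta^lE_l+E_l^2).$$

Apply $\circ$ to (4) and divide by $D(x,y)$ as a formal power series. By (5), the coefficients of total degree $k$ in $A^2/D$ and $B^2/D$ have absolute sum at most $C(k+1)\Lambda^k$. Thus
$$\big|z^\circ[p,q]-\theta^2\varepsilon^2\psi[p,q]\big|\le C\sum_{k=0}^l(l-k+1)\Lambda^{l-k}\big(\varepsilon\beta^kE_k+E_k^2\big).$$
By (10),
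$$\Lambda^{l-k}E_k\le\sqrt{l-k+1}\,E_l,\qquad\Lambda^{l-k}E_k^2\le(l-k+1)\Lambda^{-(l-k)}E_l^2.$$
Summing gives
$$\big|z^\circ[p,q]-\theta^2\varepsilon^2\psi[p,q]\big|\le C\big(\chi E_l+E_l^2\big).\tag{14}$$

For small $\zeta_0$ and $\varepsilon$, (13) and (14) improve (12), with $\tfrac32C_1$ in place of $2C_1$. The bounds hold at $\theta=0$, and the equilibrium is continuous in $\theta$. They therefore hold at $\theta=1$. Combining (11), (13), and (14) proves the lemma. ∎

### Proof of Proposition 2

At mature states, the threshold rule has the form in Lemma A.2 with $g(p)=-\mathbf 1\{p\ge1\}$. Since $\hat g(x_*)=-x_*/(1-x_*)\ne0$ and $T(x_*)\ne0$, we have $\Gamma>0$. At $(M+i,M+j)$, we have $n=2(m-M)-i-j$ and $E_n=(1+o(1))\zeta\Lambda^{-(i+j)}$. After halving $\zeta_0$, the lemma gives (a).

For (b), fix a small $\zeta_1\le\zeta_0$ and choose the largest $m$ with $\zeta\le\zeta_1$. Then $\zeta>\zeta_1/\Lambda^2$ and $m\sim\log(1/\varepsilon)/\log\Lambda$. By (a), $z(M+1,M)\ge c'>0$ for small $\varepsilon$, where $c'$ depends only on $\delta$ and $F$.

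From $(M,M)$, this state is reached with probability one half, by symmetry. Regulated welfare is therefore at most
$$\frac{a(M)+\varepsilon}{1-\delta}-\frac{\delta\,\ell(c')}2,$$
while unregulated welfare is $a(M)/(1-\delta)$. This proves the first claim.

From $(0,0)$, fix a path to $(M+1,M)$. The first state on it with $|z|\ge c'$ is reached with probability at least $F(-c')^{2M+1}$. Regulated welfare is thus at most
$$\frac{a(M)+\varepsilon}{1-\delta}-\big(\delta F(-c')\big)^{2M+1}\ell(c').$$
Unregulated welfare is at least $(a(0)-\max\ell(z^0))/(1-\delta)$. By Lemma 1, $z^0\to0$ as $a(M)-a(0)\to0$. This proves the second claim. ∎

### Proof of Proposition 3

**Part (a).** Write $T(x)=\sum t_rx^r$ and $\tau_r=t_0+\dots+t_r$. We first show that $\tau:=\inf_r\tau_r>0$.

Put $\nu=\delta/(1-\omega(1-\delta))$ and $\varphi=\arg\nu$. Then $0<\varphi<1-\delta$ and $|\nu|<\delta<e^{-\varphi}$. For real $x$, partial fractions give
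$$T(x)=\frac2{\sqrt3}\operatorname{Im}\frac{\omega(1-\delta)}{1-\omega(1-\delta)-\delta x}.$$
Summing the geometric series,
$$\tau_r=\frac13-\frac23|\nu|^{r+1}\sin\Big(\frac{5\pi}6+(r+1)\varphi\Big).$$
If $(r+1)\varphi<4\pi/3$, the sine is less than $1/2$. Otherwise $|\nu|^{r+1}<e^{-4\pi/3}<1/2$. So every $\tau_r$ is positive. Since $\tau_r\to1/3$, we have $\tau>0$.

Let $k=\sup a_\infty-a_\infty(n_0)$. On the quadrant $\{i,j\ge n_0\}$ we have $|\Delta|\le k$. By (5), $D$ has a bounded inverse on every such quadrant, with a common bound. The continuity argument of Proposition 1(a), applied to (4), gives $|z|\le Ck$ on the quadrant when $k$ is small, with $C$ independent of $M$.

Fix $(i_0,j_0)$ in this quadrant with $i_0<M$. Let $\nabla=S_1-I$ and $a'(i)=a(i+1)-a(i)$. On $\{i\ge i_0,\ j\ge j_0\}$, concavity gives $0\le\nabla\Delta=a'(i)\le a'(i_0)$. Also $|\nabla P(\pm z)|\le Ck|\nabla z|$. Apply $\nabla$ to (4) and invert $D$. For small $k$, this gives first $\sup|\nabla z|\le Ca'(i_0)$, and then
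$$\nabla z(i_0,j_0)=\sum_rt_r\,a'(i_0+r)+O\big(k\,a'(i_0)\big).$$
By summation by parts, the sum equals
$$\sum_r\tau_r\big[a'(i_0+r)-a'(i_0+r+1)\big]\ge\tau\,a'(i_0).$$
Taking $n_0$ large makes $k$ small, so $\nabla z(i_0,j_0)>0$. The statement about the leader follows from $z(j,j)=0$.

**Part (b).** Take $m=M$ and $\varepsilon=a(M)-a(M-1)$. Put $g(p)=(a(M)-a(M-p))/\varepsilon$ for $p\le M/2$, and $g(p)=0$ otherwise. The assumptions on $a_\infty$ give $\varepsilon\to0$, $\log(1/\varepsilon)=o(M)$, and $g(p)\to p$. For large $M$ they also give $|g(p)|\le\beta^p/(\beta-1)$. Since $\hat g_\infty(x)=x/(1-x)^2$, we have $\Gamma>0$.

Fix a small $\zeta_1\le\zeta_0$, and let $n$ be the largest odd integer with $E_n\le\zeta_1$. Then $E_n>\zeta_1/\Lambda^2$, $n\to\infty$, and $n=o(M)$. Apply Lemma A.2 with $p_0+q_0=n$ and $q_0-p_0=9$. Because $\sin(3\pi/2)=-1$,
$$z[p_0,q_0]\le-\Gamma E_n+CE_n^2+o(1)\le-\frac{\Gamma\zeta_1}{2\Lambda^2}$$
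for small $\zeta_1$ and large $M$. All constants depend only on $\delta$ and $F$. ∎

### Proof of Proposition 4

*Step 1: The stage games.* Let $u$ be the vector of deviations of values from the static benchmark.

In (a), $u$ consists of the two profits and welfare $W$. Deployer surplus is welfare minus profits. So (1) is unchanged, and (2) becomes
$$z+\Pi(z)-\Pi(-z)=d_2-d_1+\delta(S_1-S_2)\big[(1-b)(u_1+u_2)+bW\big].$$
This determines $z$ uniquely. Welfare satisfies
$$W=F(z)d_2+F(-z)d_1-\ell(z)+\delta\big[F(z)S_1+F(-z)S_2\big]W.$$

In (b), let $s_l$ be developer $l$'s winning probability, and let $z$ be the vector of net utilities, centered to sum to zero. Developer $l$'s expected value after losing is $\bar v_l=\sum_{k\ne l}s_kS_kv_l/(1-s_l)$. Under logit demand it does not depend on $w_l$. As in Lemma 1, best replies and values are characterized by
$$w_l+\delta(S_lv_l-\bar v_l)=\frac1{1-s_l},\qquad v_l=\frac{s_l}{1-s_l}+\delta\bar v_l.$$
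Hence $\log s_l+1/(1-s_l)$ equals $\delta(S_lv_l-\bar v_l)-d_l$ plus a constant common to all developers. The function $\log s+1/(1-s)$ has derivative above one. So when $u$ and $d$ are small, every solution is close to the symmetric one. There the Jacobian of the fee equations is $I+N(N-1)^{-2}J$, where $J$ is the orthogonal projection onto vectors summing to zero. This matrix is invertible, so the implicit function theorem gives a unique stage equilibrium.

In both cases, for small arguments, backward induction takes the form
$$u=\Phi(\delta S_1u,\dots,\delta S_Nu;d),$$
with $\Phi$ smooth and $\Phi(0;0)=0$. Write its linear part in $u$ as $\delta\mathcal M$, where $\mathcal M=\sum_lM_lS_l$. Let $\rho_*$ be the largest spectral radius of $M(\varphi)=\sum_le^{\mathrm i\varphi_l}M_l$ over real vectors $\varphi$.

*Step 2: The dichotomy.* For $\rho'>\rho_*$, Cauchy's formula for the resolvent and compactness give $\|M(\varphi)^t\|\le C\rho'^t$ uniformly in $\varphi$. The matrix coefficients of $\mathcal M^t$ are Fourier coefficients of $M(\varphi)^t$, and there are at most $(t+1)^N$ of them. Thus a Neumann series inverts $I-\delta\mathcal M$ on $\mathcal B_\rho$ whenever $\delta\rho_*\rho<1$. Here $\mathcal B_\rho$ is weighted by the total number $|s|$ of deployments.

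If $\delta\rho_*<1$, apply the contraction mapping theorem to the bounded functions that vanish after the rule expires. It gives a solution $u=O(\varepsilon)$, uniformly in the expiry date. By Step 1 and backward induction, this is the unique equilibrium. Hence $z=O(\varepsilon)$ and the market is robust.

If $\delta\rho_*>1$, take an eigenpair $(\lambda,v)$ of some $\delta M(\varphi)$ with $|\lambda|=\delta\rho_*$, and put $r=1/|\lambda|$. The real or imaginary part of $\lambda^{-|s|}e^{\mathrm i\varphi\cdot s}v$ is a nonzero element of $\mathcal B_r$ annihilated by $I-\delta\mathcal M$. This operator is invertible on $\mathcal B_{r^2}$. The contraction in Step 2 of Proposition 1(b) therefore gives a small nonzero solution $u\in\mathcal B_r$ with $d=0$.

Its associated $z$ is not identically zero. Otherwise each component of $u$ would be $\delta$ times an average of its successors, forcing $u=0$. Translate the solution so that $z\ne0$ at the initial state.

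Keep this $z$ before date $T$, use the benchmark from date $T$ on, and recompute the values. For given $z$, the value recursions are contractions, so the values change by $O(r^T)$. Differences in disclosure of size $O(r^T)$ then restore the fee conditions. In (a), choose the level of disclosure so that $F(z)d_2+F(-z)d_1$ is the same $O(r^T)$ constant at every state before $T$, large enough to keep $d\ge0$. This adds only a function of the date to $W$ and affects no choice. In (b), the level of disclosure affects no choice.

All values remain small, so the resulting equilibrium is unique. The benchmark maximizes match surplus in every period, and the rule causes a fixed mismatch loss in the first period. Its direct benefit is $O(r^T)$. Letting $T\to\infty$ gives a discontinuous openness trap.

*Step 3: The threshold in (a).* Put $\gamma=(1-b)/3$. The linearization is block triangular. With $(S_1,S_2)$ replaced by $(x,y)$, the welfare block is $(x+y)/2$. The profit block is
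$$\begin{pmatrix}y+\gamma(x-y)&\gamma(x-y)\\-\gamma(x-y)&x-\gamma(x-y)\end{pmatrix}.$$
After removing a common phase, set $x=e^{\mathrm i\varphi}$ and $y=e^{-\mathrm i\varphi}$. The eigenvalues are $\cos\varphi\pm\sqrt{4\gamma-1}\,\sin\varphi$. Hence $\rho_*=\max\{1,2\sqrt\gamma\}$, and Step 2 gives (a).

*Step 4: The threshold in (b).* Put $n_*=N^2-N+1$ and $\bar S_l=\sum_{k\ne l}S_k/(N-1)$. Linearizing the equations of Step 1 gives
$$\mathcal M=\operatorname{diag}(\bar S_l)+\frac N{n_*}\,J\operatorname{diag}(S_l-\bar S_l).$$
Take $\varphi=(t,-t,0,\dots,0)$ and $Z=\operatorname{diag}(1,-1,0,\dots,0)$. Then
$$M(\varphi)=I+\frac{\mathrm it}{N-1}\Big(\frac{N^2}{n_*}J-I\Big)Z+O(t^2).$$
Only the first two columns of $(N^2J/n_*-I)Z$ are nonzero. Its leading block is
$$\frac1{n_*}\begin{pmatrix}-1&N\\-N&1\end{pmatrix},$$
with eigenvalues $\pm\mathrm i\sqrt{N^2-1}/n_*$. Thus $M(\varphi)$ has an eigenvalue
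$$1+\frac{\sqrt{N^2-1}}{(N-1)\,n_*}\,t+o(t),$$
and so $\rho_*>1$. Since $\mathcal M$ does not depend on $\delta$, Step 2 gives (b) with $\delta_N=1/\rho_*$. ∎
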